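\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\Is}{Is}
\DeclareMathOperator{\Sk}{Sk}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\ }

\title{A classification of hereditarily normal\\ compact CO spaces%
\footnote{AMS Subject Classification: 54G12, 54D15, 06E05, 03E57.
Keywords: CO spaces, scattered spaces, hereditary normality,
Martin's Maximum.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In a CO space, each closed subspace has a clopen homeomorphic copy.
Bonnet and Rubin listed the CO spaces among the continuous images of
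compact ordered spaces. We prove that under Martin's Maximum their list
contains every hereditarily normal compact CO space, and that under
$\diamondsuit$ there are arbitrarily large counterexamples.
In ZFC, a hereditarily normal compact CO space is scattered as soon as
it is sequentially compact.
\end{abstract}

\section{Introduction}

All spaces in this work are Hausdorff. We say that $X$ is a
{\it CO space} if each closed subspace of $X$ has a homeomorphic copy
which is clopen in $X$. Successor ordinals have this property.

Bekkali, Bonnet and Rubin \cite{BBR} classified the $0$-dimensional
compact interval spaces which are CO. Bonnet and Rubin \cite{BR} extended
the classification to continuous images of compact interval spaces.
By Rudin's theorem \cite{R}, these are the monotonically normal compact
spaces. Outside this class, Bonnet and Shelah \cite{BS} built a thin tall
CO space from $\diamondsuit$, and Shelah \cite{S} bounded the local
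density of Boolean CO spaces under a hypothesis on cardinal arithmetic.
Our purpose is to replace monotone normality by hereditary normality.

We first describe the list of \cite{BR}. An {\it ordinal space} is a
compact space homeomorphic to an ordinal. We write $X_{\aleph_1}$ for the
one point compactification of the discrete space of size $\aleph_1$, and
$X_{\lambda,\mu}$ for $\lambda+1+\mu^*$ with the order topology.
The {\it basic spaces} are $X_{\aleph_1}$ and the spaces
$X_{\lambda,\mu}$, where $\lambda\leq\mu$ are infinite regular cardinals
and $\mu>\aleph_0$. Put $\alpha(X_{\aleph_1})=\omega^2$ and
$\alpha(X_{\lambda,\mu})=\mu\cdot\omega$. A space is {\it standard} if it
is homeomorphic to a topological sum
$$\beta\oplus Y_0\oplus\dots\oplus Y_{k-1},$$
where $k<\omega$, each $Y_i$ is basic, and $\beta$ is a successor ordinal
greater than every $\alpha(Y_i)$. The main theorem of \cite{BR} says that
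the standard spaces are exactly the CO spaces which are continuous images
of compact interval spaces. Here is our main result; MM denotes Martin's
Maximum.

\begin{theorem}\label{main}
Assume {\rm MM}. A nonempty compact space is a hereditarily normal CO
space iff it is standard.
\end{theorem}

The part of the proof which uses the CO property is carried out in ZFC.
Call a compact space $K$ {\it critical} if it is not an ordinal space and
has a point $p$ with two properties. Each point other than $p$ has a
neighborhood which is an ordinal space. Each closed $F\subseteq K$ which
is not an ordinal space contains $p$, and some homeomorphism fixing $p$
takes a neighborhood of $p$ in $F$ onto a neighborhood of $p$ in $K$.

\begin{theorem}\label{zfc}
Let $X$ be a nonempty CO space which is compact, sequentially compact and
hereditarily normal.

{\rm(a)} $X$ is scattered.

{\rm(b)} $X$ is standard iff each critical subspace of $X$ contains a
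basic space.
\end{theorem}

Part (a) contains the scatteredness theorem \cite[Theorem 1.2]{BR}, and
has a much shorter proof. Part (b) gives further cases of the
classification in ZFC (Corollary~\ref{cor}). In general, however, an
additional axiom is necessary.

\begin{theorem}\label{diamond}
Assume $\diamondsuit_{\aleph_1}$. For each regular $\kappa\geq\aleph_2$
there is a scattered, hereditarily normal, compact CO space of
cardinality $\kappa$ which is not a finite sum of standard spaces and
spaces of cardinality at most $\aleph_1$.
\end{theorem}

So, relative to a supercompact cardinal, the conclusion of
Theorem~\ref{main} is independent of ZFC.

Question 1.3 of \cite{BR} asks for (a) a non-scattered compact CO space,
(b) a large compact CO space which is not a sum as in
Theorem~\ref{diamond}, and (c) a ZFC example of a non-standard compact CO
space. Theorem~\ref{diamond} shows that a positive answer to (b) is
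consistent. By Theorem~\ref{main}, it is consistent that there is no
hereditarily normal example of any of the three kinds. We have not
removed hereditary normality from Theorem~\ref{main}, so (c) is not
settled here for arbitrary compact spaces. Nor can we answer the
following.

\begin{question}
Is sequential compactness needed in Theorem~\ref{zfc}(a)?
\end{question}

\step{The main steps in the proof of Theorem \ref{main}.}
In \cite{S} and \cite{BR}, many incomparable local types in a CO space
are used to produce still more of them. In \cite{BR} this growth is then
contradicted by means of the ordering. In Section~\ref{s2} we let the
growth run backwards along an infinite list of colors. This yields an
infinite descending sequence of cardinals, and no ordering is needed.
Section~\ref{s3} applies this lemma twice, and Section~\ref{s4} completes
the proof of Theorem~\ref{zfc}. In Section~\ref{s5} we show from MM that
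hereditarily normal critical spaces contain basic spaces.
Theorems~\ref{main} and~\ref{diamond} are proved in Section~\ref{s6}.

\section{A lemma about CO spaces}\label{s2}

In Sections \ref{s2}--\ref{s4}, $X$ is as in Theorem~\ref{zfc}.
We write $\cl A$ for the closure of $A$, $\acc A$ for its set of
accumulation points, $\Is F$ for the set of isolated points of $F$, and
$D_\theta(F)$ for the $\theta$-th Cantor--Bendixson derivative of $F$.
Rank means Cantor--Bendixson rank.

Write $(F,x)\approx(G,y)$ if a homeomorphism between open neighborhoods
of $x$ in $F$ and of $y$ in $G$ takes $x$ to $y$. The equivalence classes
are called {\it germs}. A germ is {\it frequent} if it is the germ of $X$
at infinitely many points. The first lemma is essentially
\cite[Proposition 4.6]{BR}.

\begin{lemma}\label{freq}
If $F\subseteq G$ are closed in $X$, $x\in F$ and
$(F,x)\not\approx(G,x)$, then $(F,x)$ is frequent.
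\end{lemma}

\begin{proof}
We may assume that $G$ is clopen. Then $x$ is not in
$P=\{y:(X,y)\approx(F,x)\}$. If $P$ is finite, take disjoint closed
neighborhoods $N$ of $P$ and $N'$ of $x$. A clopen copy of
$N\cup(F\cap N')$ contains $|P|+1$ members of $P$, which is absurd.
\end{proof}

A {\it fan} is the one point compactification of a sum
$\bigoplus_{n<\omega}F_n$ of nonempty compact spaces. The $F_n$ are its
{\it pieces}, and the added point is its {\it vertex}.

\begin{lemma}\label{sep}
The following hold in $X$ and in each of its closed subspaces.

{\rm(a)} If $E$ is relatively discrete and $W\supseteq E$ is open, there
is an open $U$ with $E\subseteq U\subseteq W$ and
$\cl U\subseteq W\cup\acc E$.

{\rm(b)} If the points $x_n$, $n<\omega$, are distinct, there are an
infinite $I\subseteq\omega$, a point $p$ and open sets $O_n\ni x_n$,
$n\in I$, with the following property. For all nonempty closed
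$F_n\subseteq\cl O_n$, the set $\{p\}\cup\bigcup_{n\in I}F_n$ is a fan
with pieces $F_n$ and vertex $p$.
\end{lemma}

\begin{proof}
(a) $E$ is closed in the normal open subspace $X-\acc E$.

(b) Let $(x_n)_{n\in I}$ converge to a point $p$ different from its
terms. It is a countable closed discrete subset of the normal space
$X-\{p\}$, so it expands to a discrete family of open sets $O_n$ there.
Shrink these so that $p\notin\cl O_n$.
\end{proof}

\begin{defn}
An {\it operator} $R$ assigns to each compact space $F$ a closed set
$R(F)\subseteq F$ in such a way that
\begin{itemize}
\item[(R1)] whether $x\in R(F)$ depends only on the germ $(F,x)$;
\item[(R2)] $R(\cl U)\subseteq R(F)$ whenever $U$ is open in $F$.
\end{itemize}
An {\it $R$-germ} is a germ $(F,x)$ such that $F$ is closed in $X$ and
$x$ is an isolated point of $R(F)$.
\end{defn}

\begin{lemma}\label{key}
Let $R$ be an operator. There are no pairwise disjoint nonempty sets
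$\mathcal G_j$, $j<\omega$, of $R$-germs such that
\begin{itemize}
\item[$(*)$] if $F$ is closed in $X$ and $(F,x)\in\mathcal G_i$, then for
each $j$ there are a closed $G\subseteq F$ and $y\in G$ with
$(G,y)\in\mathcal G_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that there are. For closed $F\subseteq X$, give $x\in F$ the
{\it color} $j$ in $F$ if $(F,x)\in\mathcal G_j$. The set $C(F)$ of colored
points is relatively discrete. Let $\Sk F$ be the space $\cl C(F)$
together with this coloring, and put $Y=\Sk X$. By the CO property,
each $\Sk F$ is isomorphic, as a colored space, to a clopen subset of $Y$.

\step{Claim 1}
If $O\subseteq X$ is open and $E\subseteq C(X)\cap O$, there is a closed
$F\subseteq\cl O$ such that $C(F)=E$, with the same colors as in $X$.

\smallskip
The set $W=O-(R(X)-E)$ is open. Take $U$ as in Lemma~\ref{sep}(a), and let
$F=\cl U$. Points of $E$ have the same germs in $F$ and in $X$. By (R2),
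$R(F)\subseteq R(X)\cap(W\cup\acc E)=\cl E$. Hence $R(F)=\cl E$, whose
set of isolated points is $E$.

\step{Claim 2}
If an open set $O$ meets $Y$ and $j<\omega$, there is a closed
$F\subseteq O$ with exactly one colored point, of color $j$.

\smallskip
Apply $(*)$ to a closed neighborhood, inside $O$, of a colored point.
We get $G\subseteq O$ and $y$ with $(G,y)\in\mathcal G_j$. Take a
relatively open $U\ni y$ in $G$ with $\cl U\cap R(G)=\{y\}$, and let
$F=\cl U$.

\medskip
For a colored space $Z$, let $A_k(Z)$ be the set of accumulation points
of its set of points of color $k$. A point is {\it $k$-special} in $Z$ if
it is isolated in $A_k(Z)$ and is not in the closure of the set of points
of color less than $k$. Its {\it sort} is its germ in $Z$ up to color
preserving homeomorphism. Let $\lambda_k$ be the number of sorts of
$k$-special points of $Y$. The sorts of $k$-special points of any $\Sk F$
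are among these. We shall show that $\lambda_k>\lambda_{k+1}$ for all
$k$, which is impossible.

Each $\lambda_k$ is infinite. Indeed, all colors occur in $Y$, so
Lemma~\ref{sep}(b) applies to a sequence in $C(X)$. Given $j>k$, form a
fan $F$ from pieces as in Claim 2, using the colors $k$ and $j$
alternately. The vertex is not isolated in $R(F)$, so it has no color.
It is $k$-special in $\Sk F$, and its sort determines $j$.

\step{Claim 3}
Let $B$ be a set of $(k+1)$-special points of $Y$, and let $O\supseteq B$
be open in $X$. There is a closed $F\subseteq\cl O$ with no points of
color $\leq k$, such that $B$ is the set of $(k+1)$-special points of
$\Sk F$, and these have the same sorts as in $Y$.

\smallskip
Remove from $O$ the closed set $A_{k+1}(Y)-B$ and the closure of the set
of points of color $\leq k$. This leaves an open $W\supseteq B$. Take $U$
for $B$ and $W$ as in Lemma~\ref{sep}(a), and apply Claim 1 to
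$E=C(X)\cap U$. Then $Y\cap U\subseteq\Sk F\subseteq W\cup\acc B$.
So the sorts of the points of $B$ are unchanged, and
$A_{k+1}(\Sk F)=\cl B$. The claim follows.

\medskip
Let $\lambda=\lambda_{k+1}$, and let $\mu$ be the least cardinal with
$\lambda^\mu>\lambda$. The tree $\lambda^{<\mu}$ has $\lambda$ nodes and
more than $\lambda$ branches. So there is a family $\mathcal S$ of more
than $\lambda$ sets of sorts of $(k+1)$-special points of $Y$, each of
size $\mu$, any two of which have fewer than $\mu$ common members.

Fix $S\in\mathcal S$, and partition it into sets $S_n$, $n<\omega$, of
size $\mu$. By Claim 3 and the CO property, there is a clopen
$Y_n\subseteq Y$ whose set $B_n$ of $(k+1)$-special points consists of one
point of each sort in $S_n$. Let $x_n\in Y_n$ be a complete accumulation
point of $B_n$. For $m\neq n$ the open set $Y_m$ misses $B_n$, so
$x_n\notin Y_m$. Thus the $x_n$ are distinct. Take $I$, $p$ and $O_n$ from
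Lemma~\ref{sep}(b), and split $I$ into infinite sets $I_0,I_1$.
For $n\in I_0$ obtain $F_n\subseteq\cl O_n$ by applying Claim 3 to
$B_n\cap O_n$. For $n\in I_1$ obtain $F_n\subseteq O_n$ from Claim 2, with
color $k$. Let $F$ be the resulting fan.

The vertex $p$ is again uncolored. The space $\Sk F$ has no points of
color less than $k$, and $A_k(\Sk F)=\{p\}$. So $p$ is $k$-special, and it
is not $(k+1)$-special. All $(k+1)$-special points of $\Sk F$ have their
sorts in $S$, and each neighborhood of $p$ contains such points of $\mu$
different sorts. Hence distinct members of $\mathcal S$ give vertices of
distinct sorts, and $\lambda_k>\lambda$.
\end{proof}

\section{Scatteredness of hereditarily normal CO spaces}\label{s3}

\begin{proof}[Proof of Theorem \ref{zfc}(a)]
Let $R(F)$ be the boundary of $\cl\Is F$ in $F$. Clearly (R1) holds.
Let $V=\cl U$, where $U$ is open in $F$. Then $\Is V=U\cap\Is F$, and
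$U-\cl\Is F$ is dense in $V-\cl\Is V$. This gives (R2).

By a perfect set we mean a nonempty compact set without isolated points.
Call a fan a {\it $j$-fan} if each of its pieces is perfect or is
homeomorphic to $\omega^{j+1}+1$, and both kinds occur infinitely often.
For such a fan $F$ with vertex $p$ we have $R(F)=\{p\}$. The germ $(F,p)$
determines $j$, since in each neighborhood of $p$ the largest rank of a
point having a countable neighborhood is $j+1$. Let $\mathcal G_j$ be the
set of germs at the vertices of $j$-fans contained in $X$.

When Lemma~\ref{sep}(b) is applied inside a perfect set, the sets
$\cl O_n$ are perfect. It follows by induction on $j$ that each perfect
subset of $X$ contains a copy of $\omega^{j+1}+1$, and then that it
contains a $j$-fan. Also, a closed set with a germ in some
$\mathcal G_i$ contains a perfect set. So if $X$ had a perfect subset,
the sets $\mathcal G_j$ would contradict Lemma~\ref{key}.
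\end{proof}

The next theorem takes the place of \cite[Theorem 4.2]{BR}, which needs
strong Hausdorff systems for sets of all regular cardinalities.

\begin{theorem}\label{minimal}
Let $M\subseteq L$ be closed in $X$, and let $e\in M$ have the same rank
in $M$ and in $L$. If $(L,e)$ is frequent, then $(M,e)\approx(L,e)$.
\end{theorem}

\begin{proof}
Suppose not, and let $\theta$ be the common rank. A point with germ
$(L,e)$ is called an {\it $L$-point}. An {\it $L$-tree of height $0$} is a
compact scattered space with exactly one point of rank $\geq\theta$, this
point being an $L$-point; it is called the {\it root}. An {\it $L$-tree of
height $n+1$} is a fan of $L$-trees of height $n$, and its root is its
vertex. Define $M$-points and $M$-trees likewise.

The following facts are immediate by induction. The root of an $L$-tree
of height $n$ has rank $\theta+n$, and its other points have smaller
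rank. All its points of rank $\theta$ are $L$-points, so it has no
$M$-points. Each neighborhood of the root contains an $L$-tree and an
$M$-tree of height $n$ with the same root.

We show that the set $T_n$ of roots of $L$-trees of height $n$ contained
in $X$ is infinite. For $n=0$ this follows from frequency. If $T_n$ is
infinite, then $T_{n+1}\neq\emptyset$ by Lemma~\ref{sep}(b). Suppose that
$T_{n+1}$ is finite. Choose disjoint $L$-trees of height $n+1$ rooted at
its points. A clopen copy of their union contains $|T_{n+1}|$ members of
$T_{n+1}$, and hence all of them. So no member of $T_{n+1}$ is a limit of
$M$-points of $X$. Now take an $L$-tree of height $n+1$ and shrink every
second piece to an $M$-tree. The vertex is still the root of an $L$-tree
of height $n+1$ in the new fan, and it is a limit of $M$-points of that
fan. A clopen copy of the fan gives a contradiction.

Let $R=D_{\theta+\omega}$, which is an operator. This time, a
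{\it $j$-fan} is a fan whose pieces are $L$-trees of unbounded heights
together with infinitely many $M$-trees of height $j$. For such a fan $F$
with vertex $p$ we have $R(F)=\{p\}$. In each neighborhood of $p$, the
largest rank of a point other than $p$ in the closure of the set of
$M$-points is $\theta+j$. So the sets $\mathcal G_j$ of germs at the
vertices of $j$-fans in $X$ are pairwise disjoint.

Suppose that a closed set $N\subseteq X$ contains $L$-trees of all
heights. A tree of positive height contains infinitely many disjoint
trees of each smaller height. So we can choose, for each $n$, an $L$-tree
of height $n$ in $N$, with pairwise distinct roots $x_n$. Apply
Lemma~\ref{sep}(b) in $N$ and shrink the trees into the sets $O_n$. Then
replace every second one of height $\geq j$ by an $M$-tree of height $j$
inside it. The result is a $j$-fan in $N$. This applies to $N=X$, and to
each closed $N$ with a germ in some $\mathcal G_i$. So Lemma~\ref{key} is
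contradicted.
\end{proof}

\section{Reduction to critical spaces}\label{s4}

Closed subspaces and finite sums of ordinal spaces are ordinal spaces.
Hence so is each compact space which is locally an ordinal space. A basic
space has exactly one point with no ordinal neighborhood, which we call
its {\it center}. Each clopen neighborhood of the center is homeomorphic
to the whole basic space.

\begin{lemma}\label{crit}
Each closed subspace of $X$ which is not an ordinal space contains a
critical space.
\end{lemma}

\begin{proof}
Inside the given subspace choose a closed non-ordinal $L$ for which the
maximal rank $\theta$ of a point is as small as possible. Passing to a
clopen subset, assume that only one point $p$ has rank $\theta$. All
other points have ordinal neighborhoods, and $p$ is a point of rank
$\theta$ in each closed non-ordinal subset of $L$. If $L$ is not
critical, it has a closed non-ordinal subset $K$ with
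$(K,p)\not\approx(L,p)$. Then $(K,p)$ is frequent by Lemma~\ref{freq},
and $K$ is critical by Theorem~\ref{minimal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zfc}(b)]
A closed non-ordinal subset of a basic space contains a basic space.
This gives the forward implication. For the converse we follow
\cite[Section 7]{BR}. Let $P$ be the set of centers of basic subspaces of
$X$. A basic space $F$ with center $x$ has an ordinal subspace,
$\omega+1$ or $\mu+1$, in which $x$ keeps its rank. By
Theorem~\ref{minimal}, $(F,x)$ is not frequent. So $(X,x)\approx(F,x)$ by
Lemma~\ref{freq}.

Suppose that $P$ is infinite. Then there are points $x_n\in P$ with
pairwise distinct germs and nondecreasing ranks. By Lemma~\ref{sep}(b),
there is a fan whose pieces are basic clopen neighborhoods of the points
$x_n$, $n\in I$. For infinite $J\subseteq I$ let $F_J$ be the
corresponding subfan. The rank of the vertex $p$ in $F_J$ does not depend
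on $J$, whereas the germ $(F_J,p)$ determines $J$ up to a finite set.
Take infinite sets $J'\subseteq J\subseteq I$ with $I-J$ and $J-J'$
infinite. Then $(F_J,p)$ is frequent by Lemma~\ref{freq}, and $F_{J'}$
contradicts Theorem~\ref{minimal}.

So $P$ is finite, and $X=Z\oplus Y_0\oplus\dots\oplus Y_{k-1}$, where the
$Y_i$ are basic and $Z$ contains no basic space. By the hypothesis and
Lemma~\ref{crit}, $Z$ is homeomorphic to an ordinal $\beta$. If $k>0$,
let $\theta$ be the largest rank of the center of a $Y_i$. Then
$\max_i\alpha(Y_i)=\omega^{\theta+1}$. By Lemma~\ref{freq}, the germ of
$\omega^\theta+1$ at its last point is frequent. Only finitely many points
of rank $\theta$ lie outside $Z$, so $Z$ has infinitely many. Hence
$\beta>\omega^{\theta+1}$.
\end{proof}

A fan of ordinal spaces is an ordinal space. Therefore, if $K$ is
critical, then $K-\{p\}$ is not $\sigma$-compact.

\begin{cor}\label{cor}
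A nonempty compact CO space which is hereditarily normal and hereditarily
meta-Lindel\"of is standard. In particular, this holds for hereditarily
paracompact compact CO spaces.
\end{cor}

\begin{proof}
Separable meta-Lindel\"of spaces are Lindel\"of. So the separable closed
subspaces of our space are first countable, and it is sequentially
compact. If $K$ is a critical subspace, then $K-\{p\}$ is meta-Lindel\"of
but not Lindel\"of. Hence it has an uncountable closed discrete subset,
and $K$ contains $X_{\aleph_1}$.
\end{proof}

\section{Critical spaces must contain basic spaces}\label{s5}

\begin{theorem}\label{mm}
Assume {\rm MM}. Each hereditarily normal critical space contains a basic
space.
\end{theorem}

We use the following known consequences of MM. Here $\Theta$ is any
sufficiently large regular cardinal.
\begin{itemize}
\item[(M1)] \cite{FMS} PFA holds, and so $\mathrm{MA}_{\aleph_1}$ holds,
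and $2^{\aleph_0}=\aleph_2$. If $\kappa\geq\aleph_2$ is regular and
$S,S'\subseteq\kappa$ are stationary sets of ordinals of cofinality
$\omega$, there is $\gamma<\kappa$ of cofinality $\omega_1$ in which both
$S\cap\gamma$ and $S'\cap\gamma$ are stationary.
\item[(M2)] \cite{NSV} Separable hereditarily normal compact spaces are
Fr\'echet--Urysohn.
\item[(M3)] \cite{Bal} A regular, first countable, countably compact space
which is not compact contains a copy of $\omega_1$. (Such a copy is
closed.)
\item[(M4)] \cite{T} Let $\mathcal I$ be a P-ideal of countable subsets of
a set $Y$. Either $[A]^{\aleph_0}\subseteq\mathcal I$ for some uncountable
$A\subseteq Y$, or $Y$ is a countable union of sets with no infinite
subset in $\mathcal I$.
\item[(M5)] \cite{VW} Each element of $H(\Theta)$ belongs to some
$M\prec H(\Theta)$ of size $\aleph_1$ which is {\it guessing}: if
$d\subseteq z\in M$ and $d\cap b\in M$ for all countable $b\in M$, then
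$d\cap M=e\cap M$ for some $e\in M$.
\end{itemize}

For the rest of the section let $K$ be a counterexample to
Theorem~\ref{mm}, with distinguished point $p$, and let $Y=K-\{p\}$.
Closures are taken in $Y$. Compact subsets of $Y$ are ordinal spaces,
and $Y$ has a base of compact open sets. A subset of $Y$ is {\it large}
if it is closed and not compact. A {\it line} is a closed subset of $Y$
homeomorphic to an uncountable regular cardinal, its {\it length}. Since
$K$ has no basic subspace, $Y$ has no uncountable closed discrete subset,
and no line is disjoint from another line or from an infinite closed
discrete set.

\step{1. Each large set contains a line.}

\begin{lemma}\label{bdry}
Let $F\subseteq Y$ be closed and countably compact, and let $\sigma$ be an
infinite regular cardinal. Let $Z$ be the union of an increasing sequence
$(Z_i)_{i<\sigma}$ of compact relatively open subsets of $F$, and let
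$\Delta=\cl Z-Z$.

{\rm(a)} Each point of $\Delta$ has character $\sigma$ in $\cl Z$.
If $\sigma>\omega$, then $\Delta$ is finite.

{\rm(b)} If $\sigma>\omega$ and $\cl Z$ is compact, the points
$y\in\Delta$ have disjoint clopen neighborhoods $U_y$ in $\cl Z$ such
that, for club many $\delta<\sigma$, the boundary of
$\bigcup_{i<\delta}Z_i$ in $F$ consists of one point from each $U_y$.
\end{lemma}

\begin{proof}
Identify a clopen neighborhood $U_y$ of $y\in\Delta$ in $\cl Z$ with an
interval of ordinals $[0,y]$. The sets $Z_i\cap U_y$ are bounded below
$y$, and their union is cofinal in $y$. So $y$ has cofinality $\sigma$.
If $\sigma>\omega$, the closed set $\Delta$ therefore contains no
nontrivial convergent sequence. Being countably compact and locally
ordinal, it is finite.

In (b), take the $U_y$ disjoint. The rest of $\cl Z$ lies in some $Z_i$,
by compactness, and so does each bounded part of $[0,y)$. Hence, for club
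many $\delta$, the set $\bigcup_{i<\delta}Z_i$ meets each $U_y$ in an
interval $[0,b)$ with $b<y$ a limit ordinal.
\end{proof}

A {\it filtration} of a large set $F$ is an increasing sequence
$(Z_i)_{i<\kappa}$ of compact relatively open sets covering $F$, where
$\kappa$ is regular and uncountable. Large subsets of $F$ inherit it.
The {\it level} of $x\in F$ is $h(x)=\min\{i:x\in Z_i\}$; the function $h$
is continuous. For limit $\delta<\kappa$ put
$$F_{<\delta}=\bigcup_{i<\delta}Z_i,\qquad
\partial_\delta F=\cl F_{<\delta}-F_{<\delta}.$$
The points of $\partial_\delta F$ have level $\delta$, and
$\partial_\delta F\neq\emptyset$ for club many $\delta$. Two filtrations
of $F$ of length $\kappa$ give the same $F_{<\delta}$ for club many
$\delta$. If $\partial_\delta F$ is a single point for each $\delta$ in a
club $C$, then these points form a closed set which $h$ maps
homeomorphically onto $C$. So they form a line.

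\begin{lemma}\label{long}
Let $F$ have a filtration of length $\kappa>\omega_1$. There is an integer
$n(F)\geq1$ such that $|\partial_\delta F|=n(F)$ for club many $\delta$.
If $n(F)>1$, then $F$ is the union of two disjoint large sets.
\end{lemma}

\begin{proof}
Divide the ordinals $\delta<\kappa$ of cofinality $\omega$ into classes
according to whether $|\partial_\delta F|$ is $0,1,2,\dots$ or infinite.
By Lemma~\ref{bdry}, if $\gamma<\kappa$ has uncountable cofinality, then
$|\partial_\delta F|=|\partial_\gamma F|<\omega$ for club many
$\delta<\gamma$. So by (M1) exactly one class is stationary, and it
belongs to a finite value $n$. Applying the same fact again, we get a club
$C$ with $|\partial_\delta F|=n$ for all $\delta\in C$, of any cofinality.

Suppose that $n>1$. Let $M$ be as in (M5), containing $F$, its topology,
the filtration and $C$. We first note that $M\cap\kappa$ is closed under
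limits of $\omega$-sequences. Otherwise let $d\subseteq M\cap\kappa$ have
order type $\omega$, with $\sup d\notin M$. If $b\in M$ is countable, the
closure of $b\cap\kappa$ in $\kappa$ is a subset of $M$, so $d\cap b$ is
finite. Hence $d=e\cap M$ for some $e\in M$ with $e\subseteq\kappa$. Then
$d$ consists of the first $\omega$ members of $e$, so $\sup d\in M$ after
all.

Thus $\gamma=\sup(M\cap\kappa)$ has uncountable cofinality, and
$\gamma\in C$. Let $d$ be one of the $n$ sets $U_y$ which
Lemma~\ref{bdry}(b) provides for $F_{<\gamma}$. For countable $b\in M$,
the set $\cl(b\cap F)$ is a countable compact subset of $F_{<\gamma}$
which belongs to $M$. It has countably many clopen subsets, so all of
them are in $M$. Its intersection with $d$ is one of them. Hence
$d\cap b\in M$. Take $e\in M$ with $e\cap M=d\cap M$. Then $e\cap b$ is
clopen in $b$ for each countable compact $b\subseteq F$ in $M$, and by
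elementarity for each countable compact $b\subseteq F$.

Let $Q$ be the set of points of countable character in $F$, and put
$F_0=\cl(Q\cap e)$ and $F_1=\cl(Q-e)$. These sets cover $F$. In an ordinal
neighborhood of a common point we could find a convergent sequence with
terms alternately inside and outside $e$. So $F_0\cap F_1=\emptyset$.
For cofinally many $\delta\in M\cap\gamma$ of cofinality $\omega$, the
finite set $\partial_\delta F\subseteq M\cap Q$ has a point in $d$ and a
point outside $d$. So neither $F_0$ nor $F_1$ is contained in a $Z_i$
with $i\in M$. As both belong to $M$, both are large.
\end{proof}

\begin{lemma}\label{line}
Each countably compact large set $H$ contains a line.
\end{lemma}

\begin{proof}
Build a strictly increasing sequence of compact relatively open subsets
of $H$ for as long as possible. Its length is a limit ordinal, of
cofinality $\sigma$ say, and its union $Z$ has noncompact closure. Let
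$\Delta=\cl Z-Z$. If $\Delta$ is not compact, then by Lemma~\ref{bdry}(a)
$\sigma=\omega$ and $\Delta$ is first countable, so (M3) applies.

Otherwise remove from $\cl Z$ a compact open neighborhood of $\Delta$.
We get a large set $F$ which is an increasing union of $\sigma$ compact
relatively open sets $Z_i$. Since $F$ is countably compact,
$\sigma>\omega$. If $\sigma=\omega_1$, pick $z_i\in F-Z_i$. The set
$\cl\{z_i:i<\omega_1\}$ is large and locally countable, so (M3) applies
again. If $\sigma>\omega_1$, choose a large $F'\subseteq F$ with $n(F')$
minimal. As $n$ is additive on disjoint large sets, Lemma~\ref{long}
gives $n(F')=1$. So $F'$ contains a line.
\end{proof}

The use of (M4) in the next proof follows Eisworth and Nyikos; see
\cite[Section 2]{NZ}.

\begin{lemma}\label{meet}
Each large set contains a line, and the intersection of two large sets is
large.
\end{lemma}

\begin{proof}
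Let $H\ni p$ be a separable closed subspace of $K$. By (M2), $H$ does not
contain $\omega_1+1$. So $H-\{p\}$ is locally countable, and is the union
of at most $\aleph_1$ Cantor--Bendixson levels. Each of these is a
relatively discrete set $D$, so $2^{|D|}\leq2^{\aleph_0}=\aleph_2$ by
Jones' Lemma. Hence $|H|\leq\aleph_1$, and the character of $p$ in $H$ is
at most $\aleph_1<\mathfrak b$. Therefore any countably many sequences
converging to $p$ are almost contained in a single such sequence. That
is, the countable closed discrete subsets of $Y$ form a P-ideal.

The first alternative of (M4) would give an uncountable closed discrete
set. So $Y=\bigcup_nY_n$, where no $Y_n$ contains an infinite closed
discrete subset of $Y$. Each $\cl Y_n$ is countably compact, since
otherwise normality gives an infinite discrete family of open sets
meeting $Y_n$. As $Y$ is not $\sigma$-compact, some $\cl Y_n$ is large, and
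so contains a line. A closed discrete set meets this line in a finite
set, so it must be finite. Thus $Y$ is countably compact, and
Lemma~\ref{line} applies to all large sets.

If two large sets had compact intersection, we could remove a compact
open neighborhood of it and find two disjoint lines.
\end{proof}

\step{2. The space $Y$ has a filtration.}

\begin{lemma}\label{filt}
If $\ell$ is a line of length $\kappa$, then $Y$ has a filtration of
length $\kappa$.
\end{lemma}

\begin{proof}
We show that a union $Z$ of fewer than $\kappa$ compact open sets has
compact closure. Otherwise $\ell\cap\cl Z$ is large, while $\ell\cap Z$ is
bounded in $\ell$. So there is a line $\ell'\subseteq\cl Z-Z$ of length
$\kappa$. Split $\Is\ell'$ into sets $A,B$ of size $\kappa$. By hereditary
normality there is an open $U\supseteq A$ with $B\cap\cl U=\emptyset$.
Put $F_0=\cl(U\cap Z)$ and $F_1=F_0\cup\ell'$.

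The set $F_0$ contains the line $\cl A$, of length $\kappa$, and its dense
subset $F_0\cap Z$ is a union of fewer than $\kappa$ compact sets. So
$F_0\cup\{p\}$ is not an ordinal space, and neither is $F_1\cup\{p\}$.
Since $K$ is critical, they have the same germ at $p$. But $\Is F_0$ is
covered by fewer than $\kappa$ compact subsets of $F_0$, whereas
$B\subseteq\Is F_1$ and each compact subset of $F_1$ contains fewer than
$\kappa$ points of $B$. This is a contradiction.

We can now choose recursively increasing compact open sets $Z_i$,
$i<\kappa$, which cover $\ell$. The complement of their union is compact
by Lemma~\ref{meet}. Add a compact open neighborhood of it to each $Z_i$.
\end{proof}

Fix a line $\ell$ and a filtration $(Z_i)_{i<\kappa}$ of $Y$ of the same
length. Shrinking $\ell$, we may assume that
$\ell=\{\ell_\delta:\delta\in C\}$, where $C$ is a club and
$h(\ell_\delta)=\delta$. Let $C'$ be the set of limit points of $C$.

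A limit ordinal $\delta<\kappa$ is {\it good} for a large set $F$ if
$|\partial_\delta F|=1$ and $\cl F_{<\delta}$ is open in $F$. Let
$\Gamma(F)$ be the set of limit ordinals below $\kappa$ which are not good
for $F$. We write $\equiv$ for equality modulo a nonstationary set.
If $\delta\in C'$, $\ell\subseteq F$, and $\ell_\delta$ is the only point
of $F$ of level $\delta$, then $\cl F_{<\delta}=F\cap Z_\delta$, and so
$\delta$ is good for $F$.

\begin{lemma}\label{gamma}
{\rm(a)} For large $F$, the space $F\cup\{p\}$ is an ordinal space iff
$\Gamma(F)$ is nonstationary.

{\rm(b)} There is no stationary $S\subseteq\kappa$ such that each
stationary $S_0\subseteq S$ satisfies $S_0\equiv\Gamma(F)$ for some large
$F$.
\end{lemma}

\begin{proof}
Up to $\equiv$, the set $\Gamma(F)$ is unaffected by a change of
filtration, or by removing a compact open set from $F$. So it depends
only on the germ of $F\cup\{p\}$ at $p$.

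(a) If $p$ has a neighborhood $[0,p]$ in $F\cup\{p\}$, then $p$ has
cofinality $\kappa$, and we can filter $[0,p)$ by strictly increasing
initial segments. All limit ordinals are then good. Conversely, let $E$
be a club of good ordinals. The sets $Q_\delta=\cl F_{<\delta}$,
$\delta\in E$, are compact, open in $F$, and increasing. At a limit point
$\delta$ of $E$, $Q_\delta$ is the one point compactification of the union
of the earlier ones. The first $Q_\delta$ and the differences of
consecutive ones are ordinal spaces. Put well orderings of these in
succession, insert the new points at the limits, and put $p$ last. This
well ordering induces the topology of $F\cup\{p\}$.

(b) By (a) and criticality, $\Gamma(F)\equiv\Gamma(Y)$ whenever
$\Gamma(F)$ is stationary. But $S$ has two disjoint stationary subsets.
\end{proof}

\step{3. Almost all boundaries in $Y$ are single points.}

\smallskip
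For $\kappa>\omega_1$ this follows from Lemmas~\ref{long} and~\ref{meet}.
For $\kappa=\omega_1$ we need an application of Martin's Axiom to a
familiar kind of poset. Call $T\subseteq Y$ {\it thin} if each $T\cap Z_i$
is countable.

\begin{lemma}\label{ma}
Let $\kappa=\omega_1$, and let $T$ be thin. Let $\mathcal U$ be a family of
compact subsets of $Y-\ell$, and let $\mathcal T$ be a family of infinite
subsets of $T$, each having finite intersection with each member of
$\mathcal U$. Assume that $|\mathcal U|,|\mathcal T|\leq\aleph_1$. Then
$T=\bigcup_{k<\omega}G_k$, where each $G_k$ has finite intersection with
all members of $\mathcal U$ and infinite intersection with all members of
$\mathcal T$.
\end{lemma}

\begin{proof}
A condition is a pair of finite sets $a\subseteq T\times\omega$ and
$P\subseteq\mathcal U\times\omega$. An extension enlarges both, but may
not add $(x,k)$ to $a$ if $x\in U$ for some $(U,k)\in P$. A filter meeting
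the $\aleph_1$ obvious dense sets gives the required sets, where $x\in G_k$
if $(x,k)$ occurs in the filter. It remains to check the countable chain
condition.

Let $(a_\xi,P_\xi)$, $\xi<\omega_1$, be conditions, and let $V_\xi$ be the
union of the compact sets occurring in $P_\xi$. We may assume that the
$a_\xi$ form a $\Delta$-system with root $r$, and that
$|a_\xi-r|=m\geq1$ for all $\xi$. Let $b_\xi\in T^m$ list the first
coordinates of the members of $a_\xi-r$. Since $T$ is thin, we may also
assume that for $\eta<\xi$ all levels in $b_\xi$ exceed all levels in
$b_\eta$ and in $V_\eta$.

Let $Q$ be the set of accumulation points of $\{b_\xi:\xi<\omega_1\}$ in
$Y^m$. It is closed and not compact, and the coordinates of each of its
points have a common level. So each coordinate projection $Q\to Y$ is
proper, and takes closed noncompact sets to large sets. Applying
Lemma~\ref{meet} to the coordinates in turn, we find $q\in Q\cap\ell^m$.
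Let $q\in Z_i^m$, and choose $\xi$ above the countably many $\eta$ with
$b_\eta\in Z_i^m$. The neighborhood $(Z_i-V_\xi)^m$ of $q$ contains some
$b_\eta$. Then $(a_\eta\cup a_\xi,P_\eta\cup P_\xi)$ extends both
conditions.
\end{proof}

\begin{lemma}\label{single}
$\partial_\delta Y=\{\ell_\delta\}$ for club many $\delta$.
\end{lemma}

\begin{proof}
We may assume that $\kappa=\omega_1$. Suppose that
$y_\delta\in\partial_\delta Y-\ell$ for all $\delta$ in a stationary set
$S\subseteq C'$. Choose sequences $x^n_\delta\to y_\delta$ whose levels
increase strictly to $\delta$. The closure of $\ell$ together with all
the $x^n_\delta$ has size $\aleph_1$. With $p$ added, it is not an ordinal
space, by Lemma~\ref{gamma}(a), so it is again critical. Thus we may
assume that there is a bijection $\iota:Y\to\omega_1$. Put
$\|x\|=\max(h(x),\iota(x))$.

Fix well orderings $<_i$ inducing the topologies of the $Z_i$. By a
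{\it model for $\delta$} we mean a countable $N\prec H(\Theta)$ which
contains $Y$, its topology, $\iota$ and $(Z_i,<_i)_{i<\omega_1}$, and has
$N\cap\omega_1=\delta$. Then $N\cap Y=\iota^{-1}[\delta]$. We may assume
that each $\delta\in S$ has a model. Let $i=h(x^n_\delta)$, and let
$t^n_\delta$ be the $<_i$-least $t\geq_ix^n_\delta$ in $Z_i$ with
$\iota(t)<\delta$. It exists because the last point of $Z_i$ lies in each
model for $\delta$. We have
\begin{itemize}
\item[$(\dagger)$] if $N$ is a model for $\delta$, $O\in N$ is open and
$t^n_\delta\in O$, then $x^n_\delta\in O$.
\end{itemize}
Indeed, if $t^n_\delta\neq x^n_\delta$, then $O$ contains a
$<_i$-interval $(a,t^n_\delta]$ with $a\in N$, and $a<_ix^n_\delta$ by
minimality. Applying $(\dagger)$ to the sets $Z_j$, $j<\delta$, and to
their complements, we see that $h(t^n_\delta)=h(x^n_\delta)$. Passing to
subsequences, assume that $t^n_\delta\to t_\delta\in\partial_\delta Y$.

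Next we put infinitely many terms of each of these sequences into one
thin set. The intervals
$J^n_\delta=(h(t^{n-1}_\delta),\|t^n_\delta\|]$, $n\geq1$, lie below
$\delta$, and their left endpoints tend to $\delta$. We use Baumgartner's
poset for adding a club with finite conditions \cite{Bau}, in the
following form. A condition is a finite $c\subseteq\omega_1$ together with
a finite set of intervals $(\alpha,\beta]$ disjoint from $c$. The poset is
proper, since adding $N\cap\omega_1$ to $c$ makes a condition in $N$
generic for $N$. The following requirements are dense: a given ordinal
belongs to $c$ or to one of the intervals; $c$ has a member above a given
ordinal; for given $\delta\in S$ and $m$, some $J^n_\delta$ with $n>m$ is
one of the intervals. So PFA gives a club $E$ which, for each
$\delta\in S$, misses infinitely many $J^n_\delta$. Let
$$T=\{x\in Y:E\cap[h(x),\|x\|]=\emptyset\}.$$
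Then $T$ is thin, no point of $T$ has its level in $E$, and each set
$s_\delta=T\cap\{t^n_\delta:n<\omega\}$ is infinite. We may assume that
$S\subseteq E$ and that one of the two cases below holds. Note that $Y$
has only $\aleph_1$ compact open subsets.

\step{Case 1} $t_\delta\in\ell$ for all $\delta\in S$.
Apply Lemma~\ref{ma} to $T$, all compact open subsets of $Y-\ell$, and the
sets $s_\delta$. Let $G=G_0$. Then $\cl G\subseteq G\cup\ell$. The set
$D=\{y_\delta:\delta\in S\}$ misses $\ell$, and it lies in the closed set
$h^{-1}[E]$, which misses $G$. So $G$ and $D$ are separated, and there is
an open $O\supseteq G$ with $D\cap\cl O=\emptyset$. Some $\delta\in S$ has
a model containing $O$. Infinitely many $t^n_\delta$ lie in $O$, so by
$(\dagger)$ infinitely many $x^n_\delta$ do. Hence $y_\delta\in\cl O$, a
contradiction.

\step{Case 2} $t_\delta\notin\ell$ for all $\delta\in S$.
Apply Lemma~\ref{ma} to the thin set $\{t_\delta:\delta\in S\}$ and all
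compact open subsets of $Y-\ell$, with $\mathcal T=\emptyset$. This lets
us shrink $S$, keeping it stationary, so that all accumulation points of
$\{t_\delta:\delta\in S\}$ lie in $\ell$. Let $S_0\subseteq S$ be
stationary. Then $H=\ell\cup\{t_\delta:\delta\in S_0\}$ is closed. Apply
Lemma~\ref{ma} to $T$, all compact open subsets of $Y-H$, and the sets
$s_\delta$, $\delta\in S_0$. The set $F=H\cup G_0$ is closed. If
$\delta\in S_0$, then $\partial_\delta F$ contains both $\ell_\delta$ and
$t_\delta$. If $\delta\in(C'\cap E)-S_0$, then $\ell_\delta$ is the only
point of $F$ of level $\delta$. So $\Gamma(F)\equiv S_0$, contrary to
Lemma~\ref{gamma}(b).
\end{proof}

\step{4. The conclusion of the proof.}

\begin{proof}[Proof of Theorem \ref{mm}]
Shrink $C$ and $\ell$ so that $\partial_\delta Y=\{\ell_\delta\}$ for all
$\delta\in C$. By Lemma~\ref{gamma}(a), $S=\Gamma(Y)\cap C'$ is
stationary. For $\delta\in S$ the set $Y_{<\delta}\cup\{\ell_\delta\}$ is
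not open. Since $Z_\delta$ is open, $\ell_\delta$ is an accumulation point
of $h^{-1}(\delta)$.

Let $S_0\subseteq S$ be stationary, and put $F=\ell\cup h^{-1}[S_0]$.
A point of $\cl F$ has some level $\delta\in C$. It lies either in the
closed set $F\cap h^{-1}(\delta)$ or in $\partial_\delta Y$. So $F$ is
closed. No $\delta\in S_0$ is good for $F$, and each $\delta\in C'-S_0$ is
good. Thus $\Gamma(F)\equiv S_0$, contrary to Lemma~\ref{gamma}(b).
\end{proof}

\section{The characterization and its independence}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}]
By (M2), hereditarily normal compact spaces are sequentially compact.
So Theorems~\ref{zfc} and~\ref{mm} give one implication. Conversely, by
\cite[Theorem 1.1(b)]{BR}, a standard space is a CO space and a continuous
image of a compact interval space. It is therefore hereditarily normal.
\end{proof}

For Theorem~\ref{diamond} we need a space like that of Bonnet and Shelah
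\cite{BS} in which no nontrivial sequence converges to the top point.
We obtain it by a variant of Ostaszewski's construction \cite{O}.

\begin{lemma}\label{ost}
Assume $\diamondsuit_{\aleph_1}$. There is a separable, scattered, locally
compact, hereditarily normal space $O$ of size $\aleph_1$ whose one point
compactification $B=O\cup\{\infty\}$ has the following properties.

{\rm(a)} Compact subsets of $O$ are countable, and each countable compact
space has a clopen copy in $O$.

{\rm(b)} If $F\subseteq B$ is closed and $\infty\in\acc F$, there is a
homeomorphism of $F$ onto $B$ fixing $\infty$.
\end{lemma}

\begin{proof}
Let $O=\omega_1\times\omega$, $O_\beta=\beta\times\omega$ and
$L_\beta=\{\beta\}\times\omega$. Fix sets $A_\beta\subseteq O_\beta$ such
that each $A\subseteq O$ satisfies $A\cap O_\beta=A_\beta$ for
stationarily many $\beta$. We define the topology by recursion, keeping
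each $O_\beta$ open. At stage $\beta$ we also define a partition
$\mathcal V_\beta=\{V_y:y\in L_\beta\}$ of $O_{\beta+1}$ into compact open
sets, with $y\in V_y$. We require:
\begin{itemize}
\item[(1)] for $\alpha<\beta$, all but finitely many members of
$\mathcal V_\alpha$ are contained in members of $\mathcal V_\beta$;
\item[(2)] $L_\beta\subseteq\cl L_\alpha$ for $\alpha<\beta$, and
$L_\beta\subseteq\cl A_\beta$ if $A_\beta$ has noncompact closure in
$O_\beta$.
\end{itemize}
Say that $W$ {\it splits} $V$ if $V\cap W$ and $V-W$ are nonempty. Compact
open sets are Boolean combinations of sets $V_y$, so (1) implies:
\begin{itemize}
\item[(3)] a compact open set splits only finitely many members of each
$\mathcal V_\alpha$.
\end{itemize}

The points of $L_0$ are isolated. At stage $\beta>0$ write
$\beta=\{\alpha_i:i<\omega\}$. Choose strictly increasing compact open
sets $Q_n$ covering $O_\beta$, such that $Q_n$ splits no member of
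$\mathcal V_{\alpha_i}$ for $i\leq n$. For $Q_n$ one can take a finite
union of members of $\mathcal V_\gamma$, with $\gamma<\beta$ sufficiently
large, which covers the finitely many exceptions in (1). Put
$W_0=Q_0$ and $W_{n+1}=Q_{n+1}-Q_n$. Each of the countably many sets to be
treated in (2) has noncompact closure in $O_\beta$, so it meets infinitely
many $W_n$. Partition $\omega$ into sets $I_y$, $y\in L_\beta$, so that
each of these sets meets $W_n$ for infinitely many $n$ in each $I_y$. Let
$V_y$ be the compactification of $\bigcup_{n\in I_y}W_n$ by the point $y$.
Then (2) holds. By (3), only finitely many members of
$\mathcal V_{\alpha_i}$ are split by some $Q_n$, so (1) holds too.

Now $L_\beta$ is the set of points of rank $\beta$, and (a) follows from
the Mazurkiewicz--Sierpi\'nski classification of countable compact spaces.
If $A\subseteq O$ is closed and not compact, then $A\cap O_\beta$ is not
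compact for club many $\beta$. So by (2), $A\supseteq O-O_\alpha$ for some
$\alpha$. Given two separated subsets of $O$, it follows that either one
of them lies in a countable clopen set, or both lie in some $O_\alpha$.
Countable open subspaces of $O$ are metrizable, so $O$ is hereditarily
normal.

Let $F$ be as in (b), with $F\supseteq O-O_\alpha$. Choose a countable
$\beta>\alpha$ with $\alpha+\beta=\beta$. For $y\in L_\beta$, the point $y$
has rank $\beta$ in both $F\cap V_y$ and $V_y$, and all other points have
smaller rank. So there is a homeomorphism of $F\cap V_y$ onto $V_y$.
Let $f:F\to B$ be the union of these maps and of the identity on
$B-O_{\beta+1}$. If $W\subseteq O$ is compact and open, then by (3) the
sets $f^{-1}[W]$ and $W\cap F$ differ only inside finitely many $V_y$.
Hence $f^{-1}[W]$ is clopen. So the bijection $f$ is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diamond}]
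Let $B^*$ be a fan of copies of $B$. Let $W$ be obtained from
$B\oplus(\kappa+1)$ by identifying $\infty$ and $\kappa$ to a point $w$.
Put
$$X=W\oplus B^*\oplus(\kappa\cdot\omega+1).$$
This space is compact and scattered, and has size $\kappa$. Removing $w$
and the vertex of $B^*$ leaves a sum of hereditarily normal spaces.
A regular space is hereditarily normal if the complement of one point is,
so $X$ is hereditarily normal.

By Lemma~\ref{ost}, $B\oplus A\cong B$ for each countable compact $A$,
and each closed subset of $B$ is countable or homeomorphic to $B$. So a
closed subset of $B^*$ is either homeomorphic to $B^*$, or is the sum of
a countable compact space and finitely many copies of $B$. Hence $B^*$ is
a CO space.

Let $F\subseteq W$ be closed. If $w$ is an accumulation point of both
$F\cap B$ and $F\cap(\kappa+1)$, then $F\cong W$, by Lemma~\ref{ost}(b)
and the regularity of $\kappa$. Otherwise $F$ is the sum of a closed
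subset of $B$ and a closed subset of $\kappa+1$. Since
$B\oplus B^*\cong B^*$ and
$(\kappa+1)\oplus(\kappa\cdot\omega+1)\cong\kappa\cdot\omega+1$, it
follows that $X$ is a CO space.

Finally, each clopen neighborhood of $w$ has size $\kappa$ and contains a
copy of the uncountable separable space $B$. In a standard space,
countable sets have countable closures. So $X$ is not a sum of the kind
described in the theorem.
\end{proof}

\end{document}
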